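# A short proof of the categorified Dwyer–Kan correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heine proved that 2-duplicial stable ∞-categories are equivalent to connective complexes of stable ∞-categories whose differentials have right adjoints. We give a short proof, for the same categories and the same pair of functors. It uses no $(\infty,2)$-categorical Grothendieck construction. It also does not assume Dyckerhoff's categorified Dold–Kan correspondence, which is reproved along the way.

## 1. Introduction

We prove the following theorem. The definitions are recalled in §2, and $L$ denotes ∞-categorical localization at the levelwise equivalences.

**Theorem** (Heine [He23, Theorem 6.7]). *The normalized chains functor $C$ and the categorified Dwyer–Kan nerve $N'$ induce mutually inverse equivalences*
$$C:\ L\,\mathbf{St}_{\Xi}\ \rightleftarrows\ L\,\mathbf{Ch}^{\mathrm R}_{\ge0}(\mathbf{St})\ :N'.$$

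**Previous work.** The theorem for abelian groups is due to Dwyer and Kan [DK85]. Getzler [Ge26] and Warg [Wa26] recently gave new proofs in that additive setting. Dyckerhoff [Dy21] categorified the simplicial correspondence, with a nerve $N$, and Heine extended his result to the theorem above. The paracyclic sequel [He26] takes this theorem as an input. I know of no proof other than Heine's.

That proof builds on Dyckerhoff's. It connects the identity to $N'C$ through the lax Grothendieck construction over a scaled nerve, a mapping cylinder of lax undercategories, and a second, lax version of $N'$. It compares $N'$ with $N$ by alternating relative right and left Kan extensions.

**What is new.** Only the proof is new. It rests on three observations.

1. *The unit is a coreflection.* A simplex $a$ has a tautological diagram $x\mapsto x^*a$ in an ordinary Grothendieck construction. The unit sends $a$ to the coreflection of this diagram into normalized chains. Each condition defining the nerve then takes a few lines to check (§4).
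2. *The extra duplicial condition describes the image of an adjoint.* Right adjoints of the differentials force right adjoints of the last face functors. Their images consist of exactly the simplices satisfying Heine's Cartesian condition (§5).
3. *The rest is inner horn filling.* The poset indexing $N'(B)_n$ is a chain of overlapping copies of the poset indexing $N(B)_{n+1}$ (§6).

No lax construction remains, and the only Kan extensions used are extensions by zero. No result of [Dy21] or [He23] is assumed.

Several ideas do come from those papers. The normalization cube and the plan of Proposition 3 are Dyckerhoff's. The fact that the cube computes a right adjoint is [He23, Lemma 5.3]. Heine also compares $N'$ with $N$ by filtering by the largest entry, and uses the device of prepending a vertex. Lemma 6 is, up to duality, a special case of a theorem on Dwyer maps [HORR22]. We prove it directly.

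## 2. Definitions and standard facts

An ∞-category is a quasicategory, and posets are identified with their nerves. The total fibre $\operatorname{tfib}$ of a cube in a stable ∞-category is the fibre of the map from its initial vertex to the limit of the remaining diagram. It vanishes if the cube is constant in one direction.

### 2.1. Complexes and sections

A *sequence* $E$ is a strict diagram $E_0\leftarrow E_1\leftarrow\cdots$ of stable ∞-categories and exact functors $d$. It is a *complex* if $d^2\simeq0$.

Let $p:\chi E\to\mathbb N^{\mathrm{op}}$ be its relative nerve, or Grothendieck construction [HTT, §3.2.5]. The strict functor $\chi$ is defined on all diagrams of simplicial sets, and $\chi(Z\times E)=Z\times\chi E$ for a simplicial set $Z$. The map $p$ is a coCartesian fibration with fibres $E_m$, and
$$\operatorname{Map}_{\chi E}(u,v)\simeq\operatorname{Map}_{E_m}(d^{k-m}u,v)\qquad(u\in E_k,\ v\in E_m,\ k\ge m).\tag{1}$$

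An edge $u\to v$ over $m\to m-1$ is coCartesian exactly when $du\to v$ is an equivalence. It is Cartesian exactly when $\operatorname{Map}(w,u)\to\operatorname{Map}(w,v)$ is an equivalence for all $w\in E_m$. The functor $d$ has a right adjoint $\delta$ exactly when every $v$ receives such a Cartesian edge, whose source is then $\delta v$.

The category $\mathbf{Ch}^{\mathrm R}=\mathbf{Ch}^{\mathrm R}_{\ge0}(\mathbf{St})$ consists of the complexes whose differentials have right adjoints. Its morphisms are the strict, levelwise exact chain maps $\varphi$ such that $\chi\varphi$ preserves Cartesian edges. It suffices to check this over the arrows $m\to m-1$.

For a simplicial set $P$ over $\mathbb N^{\mathrm{op}}$, put $\operatorname{Sec}(P,E)=\operatorname{Fun}_{\mathbb N^{\mathrm{op}}}(P,\chi E)$. Since the base is a poset, this is a full subcategory of $\operatorname{Fun}(P,\chi E)$. We use the following standard facts.

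**(F1)** $\operatorname{Sec}(P,E)$ is stable, with finite limits and colimits computed pointwise in the fibres [Ker, Tag 06AR and the dual of 06AQ]. A levelwise equivalence $E\to E'$ induces an equivalence $\chi E\simeq\chi E'$ over $\mathbb N^{\mathrm{op}}$, and hence equivalences on sections.

**(F2)** Restriction of sections along an inclusion is an isofibration. It is a trivial fibration if the inclusion is inner anodyne [HTT, §2.3.2].

**(F3)** Let $S$ be an upward or downward closed subset of a poset $P$. Restriction is a trivial fibration from the sections on $P$ vanishing outside $S$ to $\operatorname{Sec}(S,E)$. This is [HTT, 4.3.2.15] with empty comma categories, since the $p$-initial and the $p$-terminal objects are the zero objects of the fibres.

**(F4)** Let $D_0\subset D$ be a full subcategory. A map $c\to u$ is a *coreflection* if $c\in D_0$ and $\operatorname{Map}(c',c)\to\operatorname{Map}(c',u)$ is an equivalence for all $c'\in D_0$. If every $u$ has one, the inclusion has a right adjoint [HTT, 5.2.7.8, dual]. The full subcategory of $\operatorname{Fun}([1],D)$ on the coreflections then maps to $D$ by a trivial fibration, by taking targets.

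### 2.2. Simplicial and duplicial objects

Let $\Xi(m,n)$ be the poset of integer tuples
$$x=(x_0,\dots,x_m),\qquad 0\le x_0\le\dots\le x_m\le x_0+n+1,$$
ordered entrywise. Extend $x$ to a map $\mathbb Z\to\mathbb Z$ by $x_{i+m+1}=x_i+n+1$. Composition of these maps defines the 2-category $\Xi$. The tuples with $x_m\le n$ form the simplex 2-category $\Delta$, with its usual cofaces $\partial_i$ and codegeneracies $\sigma_i$.

The objects of $\mathbf{St}_\Xi$ are the simplicially enriched functors $A$ from $\Xi^{\mathrm{op}}$ to stable ∞-categories and exact functors. Morphisms are strict enriched transformations. Thus $x$ gives a functor $x^*:A_n\to A_m$, and $x\le y$ gives a transformation $x^*\to y^*$. Define $\mathbf{St}_\Delta$ likewise.

An adjunction $x\dashv y$ gives $y^*\dashv x^*$. In particular, between $A_n$ and $A_{n-1}$ we have
$$d_0\dashv s_0\dashv d_1\dashv\dots\dashv s_{n-1}\dashv d_n.\tag{2}$$
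In the duplicial case, $\sigma_n=(0,\dots,n)\in\Xi(n,n-1)$ gives a further adjunction $d_n\dashv s_n$. The counits $d_is_i\to\mathrm{id}$ and units $\mathrm{id}\to d_{i+1}s_i$ are identities.

We regard $A$ as a sequence by means of its last faces $d_n$. Its *normalized complex* $CA\subset A$ consists of the full subcategories
$$C_n=(CA)_n=\{a\in A_n: d_ia\simeq0\text{ for all }i<n\}.$$
It is a complex because $d_id_n=d_{n-1}d_i$ for $i<n$.

### 2.3. The nerves

Order $J_n=\coprod_m\Xi(m,n)$ by declaring $x\le y$ when $y$ is no longer than $x$ and $x_i\le y_i$ for every entry $y_i$ of $y$. It lies over $\mathbb N^{\mathrm{op}}$ by the dimension $m$, and its nerve is $\chi(\Xi(-,n))$. Let $K_n\subset J_n$ be the subposet $\coprod_m\Delta(m,n)$.

Call $x\in\Xi(m,n)$ *degenerate* if two of $x_0,\dots,x_m$ coincide, and *closed* if $x_m=x_0+n+1$. For $m\ge1$, let $x^-=x\partial_m$ be $x$ with its last entry deleted, so that $x\le x^-$. Define a cube in $\Delta(m,m)$ by
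$$f_\varepsilon=(\varepsilon_0,\ 1+\varepsilon_1,\ \dots,\ m-1+\varepsilon_{m-1},\ m),\qquad\varepsilon\in\{0,1\}^m.$$
For a section $X$ and $m\ge1$, put
$$T_x(X)=\operatorname{tfib}_\varepsilon\Big(X(xf_\varepsilon)\to X\big((xf_\varepsilon)^-\big)\Big).$$
This total fibre is taken in the stable ∞-category of edges over $m\to m-1$, so it is itself such an edge.

For $B\in\mathbf{Ch}^{\mathrm R}$, let $N'(B)_n\subset\operatorname{Sec}(J_n,B)$ be the full stable subcategory defined by three conditions:

* **(N1)** $X(x)\simeq0$ for degenerate $x$.
* **(N2)** $T_x(X)$ is coCartesian for nondegenerate $x$ of positive dimension.
* **(N3)** $X(x)\to X(x^-)$ is Cartesian for nondegenerate closed $x$.

For any complex $B$, define $N(B)_n\subset\operatorname{Sec}(K_n,B)$ by (N1) and (N2).

These are the nerves of [He23]. There, (N2) asks that the $(m+1)$-cube defining $T_x(X)$ be a $p$-colimit. This means that its coCartesian transport to $B_{m-1}$ is a colimit cube [HTT, 4.3.1.9–10]. By stability, that is equivalent to the map between total fibres of opposite faces being an equivalence [HA, 1.2.4.13–15], which is our (N2).

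A section in the nerve also satisfies (N2) and (N3) at degenerate $x$. If $x_i=x_{i+1}$, then $xf_\varepsilon$ is independent of $\varepsilon_i$, so $T_x(X)=0$. If $x$ is also closed, then $x^-$ is degenerate or closed, so $\delta X(x^-)=0$ because $\delta^2\simeq0$.

The conditions are therefore preserved by all operators, which act through postcomposition on tuples. This makes $N'$ a functor to $\mathbf{St}_\Xi$ and $N$ a functor to $\mathbf{St}_\Delta$. Restriction is a natural map $N'B\to NB$ in $\mathbf{St}_\Delta$.

## 3. Normalization

**Lemma 1.** *Let $A\in\mathbf{St}_\Delta$.*

*(a) For $a\in A_n$, the map $\operatorname{tfib}_\varepsilon f_\varepsilon^*a\to a$ is a coreflection into the full subcategory $\chi CA\subset\chi A$. Its source vanishes if $a=s_iz$ with $i<n$.*

*(b) If $\varphi:A\to A'$ is a morphism and $C\varphi$ is a levelwise equivalence, then so is $\varphi$.*

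*Proof.* (a) For $i<n$, the tuple $f_\varepsilon\partial_i$ is independent of $\varepsilon_i$. So $d_i$ kills the total fibre, which therefore lies in $C_n$.

For $\varepsilon\ne0$ the tuple $f_\varepsilon$ is degenerate, so $f_\varepsilon^*a$ has the form $s_iz$ with $i<n$. Such objects are right orthogonal to $C_n$, because $d_i\dashv s_i$. The fibre sequence
$$\operatorname{tfib}_\varepsilon f_\varepsilon^*a\longrightarrow a\longrightarrow\lim_{\varepsilon\ne0}f_\varepsilon^*a\tag{3}$$
now proves both assertions for $C_n\subset A_n$. By (1), they follow for $\chi CA\subset\chi A$.

(b) Induct on $n$, starting from $A_0=C_0$. By (3), $A_n$ is generated as a stable subcategory by $C_n$ and the objects $s_iz$ with $i<n$. The same holds for $A'_n$. By (2), applying $d_i$ and $d_{i+1}$ gives equivalences of mapping spectra
$$\operatorname{map}(u,s_iz)\simeq\operatorname{map}(d_iu,z),\qquad \operatorname{map}(s_iz,u)\simeq\operatorname{map}(z,d_{i+1}u).$$
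By the hypothesis and induction, $\varphi_n$ is thus an equivalence on mapping spectra between generators. Hence it is fully faithful. Its essential image is a stable subcategory containing the generators of $A'_n$, so it is an equivalence. ∎

Choose a right adjoint $\pi:\chi A\to\chi CA$ of the inclusion. It preserves degrees, so it and its counit lie over the poset $\mathbb N^{\mathrm{op}}$. It has three properties:

* Composition with $\pi$ is right adjoint to $\operatorname{Sec}(P,CA)\subset\operatorname{Sec}(P,A)$, and hence is exact.
* $\pi$ preserves Cartesian edges, since $\operatorname{Map}(c,\pi u)\simeq\operatorname{Map}(c,u)$ for $c\in\chi CA$.
* Morphisms of $\mathbf{St}_\Delta$ preserve coreflections, by the formula in (a).

For $m\ge1$, call $a\in A_m$ **local** if the coCartesian edge $a\to d_ma$ of $\chi A$ is also Cartesian. If $d_m$ has a fully faithful right adjoint, the local objects form its essential image.

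For $A\in\mathbf{St}_\Xi$, every $s_mv\in A_m$ is local. Thus each $v\in C_{m-1}$ receives a Cartesian edge $\pi s_mv\to v$ in $\chi CA$. Morphisms of $\mathbf{St}_\Xi$ preserve these edges, since they commute with $s_m$ and preserve coreflections. So $C$ is a functor $\mathbf{St}_\Xi\to\mathbf{Ch}^{\mathrm R}$.

## 4. The unit and the simplicial correspondence

Let $A\in\mathbf{St}_\Delta$. Apply $\chi$ to the action maps $A_n\times\Delta(m,n)\to A_m$, with $m$ varying. This gives a functor
$$\tau:A_n\to\operatorname{Sec}(K_n,A),\qquad(\tau a)(x)=x^*a.$$
It is strictly natural in $A$, and enriched natural in $n$ by associativity of the action. The section $\tau a$ sends $x\le x^-$ to the coCartesian edge $x^*a\to d_mx^*a$. For $A\in\mathbf{St}_\Xi$, the same construction works with $J_n$.

**Proposition 2.** *The formula $\Phi(a)=\pi\circ\tau a$ defines a morphism $\Phi:A\to NCA$ in $\mathbf{St}_\Delta$. If $x^*a$ is local, then $\Phi(a)$ sends $x\le x^-$ to a Cartesian edge. For $A\in\mathbf{St}_\Xi$, the same formula defines a morphism $\Phi':A\to N'CA$ in $\mathbf{St}_\Xi$ lifting $\Phi$.*

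*Proof.* The formula is exact in $a$ and enriched natural in $n$. We check the three conditions.

(N1) If $x$ is degenerate, then $x^*a=s_iz$ for some $i<m$, and $\pi$ kills it.

(N2) The edge $T_x(\tau a)$ is a finite limit of coCartesian edges, so it is coCartesian. Its source $\operatorname{tfib}_\varepsilon f_\varepsilon^*x^*a$ lies in $C_m$. Hence the whole edge lies in $\chi CA$, and
$$T_x(\pi\tau a)\simeq\pi T_x(\tau a)\simeq T_x(\tau a).$$

(N3) The assertion about local $x^*a$ holds because $\pi$ preserves Cartesian edges. If $x$ is closed, then $x=x^-\sigma_m$, so $x^*a=s_m(x^-)^*a$ is local. ∎

Put $e_m=(0,\dots,m)$. For a complex $B$, let $(\Gamma B)_n$ be the ∞-category of sections on the chain $e_n<\dots<e_0$ that send all edges to coCartesian edges. Restriction makes $\Gamma B$ a sequence. By uniqueness of coCartesian lifts, evaluation at $e_n$ is an equivalence $(\Gamma B)_n\to B_n$.

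Applying $\chi$ to the maps $d^{n-m}:B_n\to B_m$, for $m\le n$, gives a section $b\mapsto(b\to db\to\cdots)$ of this evaluation. These sections form a strictly natural levelwise equivalence of complexes $B\to\Gamma B$.

**Proposition 3.** *(a) For every complex $B$, restriction is a natural levelwise equivalence $CNB\to\Gamma B$.*

*(b) For every $A\in\mathbf{St}_\Delta$, the map $\Phi:A\to NCA$ is a levelwise equivalence.*

*Proof.* (a) For $n=0$, the only nondegenerate tuple is the greatest element $e_0$, and (F3) applies. Let $n\ge1$.

The condition $d_iX\simeq0$ says that $X$ vanishes on the tuples omitting $i$. The only nondegenerate tuples of $K_n$ containing $0,\dots,n-1$ are $e_n$ and $e_{n-1}$. So normalization and (N1) together say that $X$ vanishes outside $S=\{e_n,e_{n-1}\}$.

For such an $X$, condition (N2) at $e_n$ says that $X(e_n)\to X(e_{n-1})$ is coCartesian. At $e_{n-1}$, if $n\ge2$, it says that $dX(e_{n-1})\simeq0$, which then follows from $d^2\simeq0$. At every other nondegenerate tuple the whole cube vanishes. Thus $(CNB)_n$ consists of the sections that vanish outside $S$ and are coCartesian on $S$. In particular, restriction lands in $(\Gamma B)_n$.

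The set $S$ is downward closed in $\{x\in K_n:x\ge e_n\}$, which is upward closed in $K_n$. Applying (F3) twice shows that evaluation at $e_n$ is an equivalence $(CNB)_n\to B_n$. This proves (a).

(b) The composite of $(C\Phi)_n$ with evaluation at $e_n$ is $\pi|_{C_n}\simeq\mathrm{id}$. So $C\Phi$ is a levelwise equivalence, and Lemma 1(b) applies. ∎

It remains to show that $N'B\to NB$ is a levelwise equivalence.

## 5. Local simplices

**Lemma 4.** *Let $A\in\mathbf{St}_\Delta$, suppose that the differentials of $CA$ have right adjoints, and let $n\ge1$.*

*(a) The last face $d_n:A_n\to A_{n-1}$ has a fully faithful right adjoint $r_n$.*

*(b) If $x\in\Delta(m,n)$ has $x_0=0$ and $x_m=n$, then $x^*$ preserves local objects.*

*Proof.* (a) Among the exact functors between two stable ∞-categories, those with a right adjoint form a stable subcategory. Indeed, they are closed under shifts. For a map $G\to H$ between them, the presheaf $\operatorname{Map}(\operatorname{cofib}(G\to H)(-),v)$ is a fibre of representables, and hence representable.

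Induct on $n$. By (2) and the induction hypothesis, every operator between degrees less than $n$ has a right adjoint. By (3), there is a fibre sequence of functors
$$d_n\pi\longrightarrow d_n\longrightarrow\lim_{\varepsilon\ne0}d_nf_\varepsilon^*.$$
We show that the outer terms have right adjoints.

If $\varepsilon\neq0$, then $f_\varepsilon$ omits the least $i$ with $\varepsilon_i=1$. So $d_nf_\varepsilon^*=y^*d_i$, with $i<n$ and $y\in\Delta(n-1,n-1)$. Both factors have right adjoints.

Every $f_\varepsilon$ preserves the top element, so it has a left adjoint in $\Delta$. Hence each $f_\varepsilon^*$ has a right adjoint, and so does $\pi:A_n\to A_n$. Restricting this adjoint gives a right adjoint of $\pi:A_n\to C_n$. Now $d_n\pi$ is the composite
$$A_n\xrightarrow{\ \pi\ }C_n\xrightarrow{\ d\ }C_{n-1}\hookrightarrow A_{n-1},$$
and all three factors have right adjoints.

So $d_n$ has a right adjoint $r_n$. In the adjoint triple $s_{n-1}\dashv d_n\dashv r_n$ the first functor is fully faithful, hence so is the last.

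(b) Since $x_0=0$, the map $x$ has a right adjoint $y$, given by $y_j=\max\{i:x_i\le j\}$. Thus $y^*\dashv x^*$. Since $x_m=n$, we have $y_j<m$ for $j<n$. So $y\partial_n=\partial_mz$ for some $z\in\Delta(n-1,m-1)$, that is, $d_ny^*=z^*d_m$. By (a) and (2), $z^*$ has a right adjoint $R$. Taking right adjoints gives $x^*r_n\simeq r_mR$. ∎

Let $B\in\mathbf{Ch}^{\mathrm R}$ and $n\ge1$. Define $M_n\subset N(B)_n$ to be the full stable subcategory of those $X$ for which $X(x)\to X(x^-)$ is Cartesian whenever $x$ is nondegenerate, begins with $0$ and ends with $n$.

**Proposition 5.** *The functor $d_n:M_n\to N(B)_{n-1}$ is a trivial fibration.*

*Proof.* It is an isofibration by (F2), since the defining conditions are invariant under equivalence. We show that it is an equivalence.

*Step 1: if $Y\in M_n$ and $d_nY\simeq0$, then $Y\simeq0$.* The section $Y$ vanishes on degenerate tuples and on tuples omitting $n$. If $x$ is nondegenerate and runs from $0$ to $n$, then $Y(x)\simeq\delta Y(x^-)\simeq0$. So $Y$ vanishes on every tuple beginning with $0$.

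Now let $x$ be nondegenerate with $x_0>0$, and put $z=(0,x_0,x_1,\dots)$. Consider the tuples $zf_\varepsilon$ and $(zf_\varepsilon)^-$. Those with $\varepsilon_0=0$ begin with $0$. Those with $\varepsilon_0=1$ are degenerate, except for $(zf_{(1,\dots,1)})^-=x$. Hence (N2) at $z$ forces $Y(x)\simeq0$.

*Step 2.* The assertion is invariant under levelwise equivalences of $B$. By Proposition 3(a), we may therefore assume that $B=CA$ for some $A\in\mathbf{St}_\Delta$. Then $\Phi:A\to NB$ is a levelwise equivalence. We claim that $\Phi(a)\in M_n$ if and only if $a$ is local.

If $a$ is local, then $\Phi(a)\in M_n$ by Lemma 4(b) and Proposition 2. Conversely, suppose that $\Phi(a)\in M_n$, and let $a'$ be the fibre of the unit $a\to r_nd_na$. The target is local, so $\Phi(a')\in M_n$. Also $d_na'\simeq0$, since $r_n$ is fully faithful. Step 1 gives $a'\simeq0$, so $a$ is local.

Finally, $d_n$ is an equivalence from the local objects to $A_{n-1}$, with inverse $r_n$. ∎

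## 6. Gluing

**Lemma 6.** *Let a poset $P$ be the union of full subposets $U$ and $V$, with $V$ upward closed. Suppose that for each $u\notin V$ the set $\{v\in V:v\ge u\}$ has a least element $\rho(u)$, and that $\rho(u)\in U$. Then the inclusion of the union of the nerves of $U$ and $V$ into the nerve of $P$ is inner anodyne.*

*Proof.* The missing nondegenerate simplices are the chains
$$u_0<\dots<u_s<v_0<\dots<v_t\qquad(s,t\ge0)$$
with all $u_i\notin V$, all $v_j\in V$, and some $v_j\notin U$. Call such a chain *special* if $v_0=\rho(u_s)$. In that case $t\ge1$, so $v_0$ is an inner vertex. Deleting $v_0$ pairs the special chains bijectively with the other missing chains.

Adjoin the special chains in order of dimension and, within each dimension, in order of $s$. Deleting a vertex other than $u_s$ or $v_0$ gives a chain in $U$ or a shorter special chain. Deleting $u_s$ gives a chain in $V$, a shorter special chain, or the partner of a special chain of the same dimension with smaller $s$. All these faces are already present. So each step fills the inner horn at $v_0$, adding exactly one special chain and its partner. ∎

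**Proposition 7.** *For $B\in\mathbf{Ch}^{\mathrm R}$, restriction $N'(B)_n\to N(B)_n$ is a trivial fibration.*

*Proof.* For $k\ge0$, let $U_k\subset J_n$ consist of the tuples with entries at most $k+n$. Let $V_k$ consist of those with entries in $[k,k+n+1]$. Then $U_0=K_n$, and the inequality $x_m\le x_0+n+1$ gives $U_{k+1}=U_k\cup V_k$. Lemma 6 applies to this union, with $\rho(x)_i=\max(x_i,k)$.

Subtracting $k$ identifies the inclusion $U_k\cap V_k\subset V_k$ with the last face inclusion $K_n\subset K_{n+1}$. It identifies the closed tuples in $V_k$ with the tuples running from $0$ to $n+1$. So the sections on $V_k$ satisfying (N1)–(N3) form $M_{n+1}$.

Let $S_k\subset\operatorname{Sec}(U_k,B)$ consist of the sections satisfying (N1)–(N3). The conditions at $x$ involve only tuples whose entries occur in $x$. Hence a section on $U_{k+1}$ satisfies them exactly when its restrictions to $U_k$ and $V_k$ do. In the composite
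$$S_{k+1}\longrightarrow S_k\times_{N(B)_n}M_{n+1}\longrightarrow S_k,$$
the first map is therefore a trivial fibration by Lemma 6 and (F2). The second is one by Proposition 5.

Thus $N'(B)_n=\lim_kS_k$ is the limit of a tower of trivial fibrations over $S_0=N(B)_n$. ∎

## 7. Proof of the theorem

The functor $C$ preserves levelwise equivalences, and so does $N'$ by (F1). Both therefore descend to the localizations. It suffices to connect each composite to the identity by strictly natural levelwise equivalences.

For $B\in\mathbf{Ch}^{\mathrm R}$, Propositions 3(a) and 7 give natural levelwise equivalences
$$B\longrightarrow\Gamma B\longleftarrow CNB\longleftarrow CN'B.$$
By (F1), levelwise equivalences preserve and reflect Cartesian edges and their existence. So this is a zigzag of endofunctors of $\mathbf{Ch}^{\mathrm R}$, and $CN'\simeq\mathrm{id}$.

For $A\in\mathbf{St}_\Xi$, the composite of $\Phi':A\to N'CA$ with restriction to $NCA$ is $\Phi$. By Propositions 3(b) and 7, $\Phi'$ is a levelwise equivalence. It depends on the choice of $\pi$, so to obtain strict naturality we use all choices at once. Let
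$$F(A)_n\subset\operatorname{Fun}\big([1],\operatorname{Sec}(J_n,A)\big)\times_{\operatorname{Sec}(J_n,A)}A_n$$
be the full subcategory of pairs $(X\to\tau a,\ a)$ in which $X\to\tau a$ is pointwise a coreflection into $\chi CA$.

By (F4), the projection $F(A)_n\to A_n$ is a trivial fibration. The pointwise condition is preserved by all operators and by morphisms of $\mathbf{St}_\Xi$, so $F$ is an endofunctor of $\mathbf{St}_\Xi$. Since $X\simeq\Phi'(a)$, projecting to $a$ and to $X$ gives strictly natural maps
$$A\longleftarrow F(A)\longrightarrow N'CA.$$
The counit of $\pi$ gives a section of the first map, whose composite with the second is $\Phi'$. So both maps are levelwise equivalences, and $N'C\simeq\mathrm{id}$. ∎

**Remark.** With $K_n$ in place of $J_n$, the same construction of $F$, together with §§3–4, proves Dyckerhoff's theorem in the conventions of [He23].

## References

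* [DK85] W. G. Dwyer and D. M. Kan, *Normalizing the cyclic modules of Connes*, Comment. Math. Helv. 60 (1985), 582–600.
* [Dy21] T. Dyckerhoff, *A categorified Dold–Kan correspondence*, Selecta Math. (N.S.) 27 (2021), Paper 14.
* [Ge26] E. Getzler, *The Dold–Kan theorem for paracyclic modules*, arXiv:2602.08158.
* [He23] T. Heine, *A categorified Dwyer–Kan correspondence*, arXiv:2303.03653.
* [He26] T. Heine, *A categorified paracyclic Dwyer–Kan correspondence*, arXiv:2612.16787.
* [HORR22] P. Hackney, V. Ozornova, E. Riehl and M. Rovelli, *Pushouts of Dwyer maps are $(\infty,1)$-categorical*, arXiv:2205.02353.
* [HA] J. Lurie, *Higher Algebra*, 2017.
* [HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.
* [Ker] J. Lurie, *Kerodon*, https://kerodon.net.
* [Wa26] F. Warg, *Dold–Kan correspondences via Morita normalization*, arXiv:2610.28138.
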